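# Planar Disjoint Shortest Paths in Linear Time, Also in Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disjoint Shortest Paths asks whether $k$ given vertex pairs can be joined by vertex-disjoint paths, each a shortest path between its ends. Pilipczuk, Stamoulis, and Włodarczyk solved it on undirected planar graphs in time $2^{O(k\log k)}\cdot n^{O(1)}$. We give a deterministic algorithm with running time $2^{O(k\log k)}\cdot n$ that also handles planar digraphs. If the terminals lie on $h$ faces, the running time is $(2k)^{O(h)}\cdot n$. We also relate the dependence on $k$ to the complexity of 3-SAT.

## 1 Introduction

An instance of Disjoint Paths consists of a graph $G$ and pairs of *terminals* $(s_1,t_1),\dots,(s_k,t_k)$. A *solution* is a family of vertex-disjoint paths $P_1,\dots,P_k$ in which $P_i$ leads from $s_i$ to $t_i$. In Disjoint Shortest Paths, introduced by Eilam-Tzoreff [ET98], the edges have lengths and every $P_i$ must be a shortest $s_i$–$t_i$ path.

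On general undirected graphs with unit lengths, the problem is polynomial for fixed $k$ but W[1]-hard [Loc21]. Bérczi and Kobayashi [BK17] obtained time $n^{O(k)}$ on planar digraphs by adapting Schrijver's algorithm [Sch94]. For undirected planar graphs with positive lengths, Pilipczuk, Stamoulis, and Włodarczyk [PSW25] proved the bound $2^{O(k\log k)}\cdot n^{O(1)}$. Recently, Najar and Zabokritskiy [NZ26] reached linear time on planar digraphs for $k=2$.

**Our contribution.** We obtain linear time for every fixed $k$. Throughout, arc lengths are nonnegative and every directed cycle has positive length. The number of vertices and arcs is $n$. We use a word RAM with unit-cost addition and comparison of lengths.

**Theorem 1.1.** *Disjoint Shortest Paths on planar digraphs can be solved deterministically in time $2^{O(k\log k)}\cdot n$. More generally, given an embedding and $h$ faces that together are incident with all terminals, it can be solved in time $(2k)^{O(h)}\cdot n$. The algorithm returns a solution if one exists.*

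The first statement follows from the second, since an embedding can be found in linear time and $2k$ faces always suffice. Undirected graphs are covered by replacing each edge with two opposite arcs. Thus Theorem 1.1 strengthens the main theorem of [PSW25] in three ways: the dependence on $n$ is optimal, the graph may be directed, and the exponent $k\log k$ becomes $h\log k$.

Amiri, Golshani, Kreutzer, and Siebertz [AGKS14] asked whether their $2^{O(k\log k)}\cdot n$ algorithm for Disjoint Paths on upward planar digraphs extends to all planar DAGs. The dependence on $k$ was matched in [PSW25]. We now get the full bound. Give each arc the difference of the positions of its ends in a topological order as its length; then every directed path is shortest.

**Corollary 1.2.** *Disjoint Paths on planar DAGs can be solved in time $2^{O(k\log k)}\cdot n$.*

When $h=\Theta(k)$, we do not improve the factor $2^{O(k\log k)}$. The next theorem shows what an improvement would entail.

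**Theorem 1.3.** *A 3-CNF formula with $m$ clauses can be transformed in polynomial time into an equivalent unit-length instance of Disjoint Shortest Paths*

- (a) *on an undirected planar graph, with $k=O(m)$;*
- (b) *on a planar digraph, with $k=O(m/\log m)$.*

By (a), time $2^{O(k^{1-\varepsilon})}n^{O(1)}$ would give time $2^{O(m^{1-\varepsilon})}$ for 3-SAT. By (b), time $2^{o(k\log k)}n^{O(1)}$ on planar digraphs would give time $2^{o(m)}$ for 3-SAT. Refutations of the Exponential Time Hypothesis have been announced [Ant26, Ope26], so we do not present the latter implication as an impossibility result. None of our proofs depends on that hypothesis or on its failure.

**Other related work.** Without the length requirement, undirected Disjoint Paths can be solved in time $2^{O(k^2)}n$ in the plane [COO23] and $2^{O(k^2+g^2)}n$ in Euler genus $g$ [COW26]. On general digraphs, Disjoint Shortest Paths was recently shown to be polynomial for every fixed $k$ [Ami26, CQW26, LRS26].

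## 2 Techniques

We follow Schrijver's plan [Sch94] of guessing the topological shape of a solution and then searching for paths of that shape. The obstacle is that paths may spiral around groups of terminals arbitrarily many times. From [PSW25] we take two ideas: confining the spirals to rings, and counting crossings with a tree made of shortest paths.

The rings of [PSW25] carry a single acyclic orientation. In a digraph, inward and outward paths may use different arcs, so we need other rings. Ours are bounded by *hoops*: cycles that consist of two shortest paths and separate a terminal pair. No shortest path can pass three consecutive hoops and come back.

Once the cyclic order of the paths crossing a ring is fixed, their possible routings are described by difference constraints. We solve these by a sweep in which each variable changes only a constant number of times. The same constraints let us reroute any solution so that it winds almost like the computed paths. This step is a version of the rerouting lemma of Cygan, Marx, Pilipczuk, and Pilipczuk [CMPP13] in which each path has its own set of permitted arcs.

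Finally, Schrijver's method assigns an unknown word of a free group to every face. We show that one set of $(2k)^{O(h)}$ words suffices for all faces. The search then becomes a 2-SAT instance of size $(2k)^{O(h)}n$.

Describing planar flows by numbers on faces is classical; see [KNK93]. A sweep, face heights, and 2-SAT also occur in the two-path algorithm of [NZ26].

**Organization of the proof.** Section 4 computes reference paths that wind almost like a solution. Section 5 turns them into a tree with few crossings. Section 6 enumerates the words and proves Theorem 1.1. Section 7 proves Theorem 1.3.

## 3 Preliminaries

Graphs are drawn on the oriented sphere and may have loops and parallel edges. Opposite arcs are separate edges. A *dart* $e$ is an edge with a chosen direction, and its two faces are $\operatorname{left}(e)$ and $\operatorname{right}(e)$. A *corner* is the angle between consecutive edges at a vertex. For a directed path $P$, put $P(e)=1$ if $P$ traverses $e$, put $P(e)=-1$ if it traverses the reverse of $e$, and put $P(e)=0$ otherwise.

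### 3.1 Nice instances

We may assume that $h\le 2k$, that the terminals are distinct, and that each $t_i$ is reachable from $s_i$. Replace every terminal by a new pendant vertex, drawn in one of the given faces and attached by an arc in the appropriate direction.

Let $D_i$ be the union of all shortest $s_i$–$t_i$ paths. Single-source distances in planar digraphs with nonnegative lengths take linear time [HKRS97], so all $D_i$ can be computed in time $O(kn)$. Each $D_i$ is acyclic, and its $s_i$–$t_i$ paths are exactly the shortest ones. We call them *$i$-routes*. We write $u\le_i v$ if $D_i$ contains a $u$–$v$ path.

Delete everything outside $\bigcup_iD_i$ and treat the at most $k$ components separately. From now on the instance is *nice*: $G=\bigcup_iD_i$ is connected, every terminal has degree one, and at most $h$ faces are incident with terminals. These are the *terminal faces*. In some arguments we pull all terminals of such a face together into one point, its *hub*.

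Lengths enter the rest of the algorithm only through the following standard fact.

**Lemma 3.1.** *If $u\le_i v$ and $u\le_j v$, then every $u$–$v$ path of $D_i$ lies in $D_j$.*

*Proof.* It is a shortest $u$–$v$ path. Substituting it into a $j$-route through $u$ and $v$ gives a shortest walk. This walk is a path because cycles have positive length. ∎

**Lemma 3.2.** *Let $P$ be a path of $D_j$ and $Q$ a path of $D_i$.*

- (a) *If $u$ precedes $v$ on both paths, then a third common vertex lies between them on $P$ if and only if it does so on $Q$.*
- (b) *Let $S$ be a subpath of $Q$. At most two of the subpaths of $P$ between consecutive visits to $S$ meet $Q-V(S)$.*

*Proof.* (a) If $z$ lies between $u$ and $v$ on $Q$, then $u\le_j z\le_j v$ by Lemma 3.1. Acyclicity of $D_j$ places $z$ between them on $P$. The converse is symmetric.

(b) Suppose two such subpaths meet the part of $Q$ after $S$. Then $P$ visits vertices $x,z,y,z'$ in this order, with $x,y$ on $S$ and $z,z'$ after $S$. By (a) for $x,z'$, the vertex $y$ follows $x$ on $Q$. So $y$ lies between $x$ and $z$ on $Q$ but not on $P$, contradicting (a). The part before $S$ is symmetric. ∎

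### 3.2 Heights and twist

Let $P,Q$ be $s$–$t$ paths in a connected plane graph. Since $P-Q$ is a circulation, there is an integer function $\phi$ on the faces with
$$\phi(\operatorname{right}(e))-\phi(\operatorname{left}(e))=P(e)-Q(e)$$
for all darts $e$. This *height function* of $P-Q$ is unique up to an additive constant. Its *range* is $\max\phi-\min\phi$.

Suppose $P\cup Q$ is acyclic. Then common vertices occur in the same order on both paths. Between consecutive common vertices, the paths either coincide or form an undirected cycle, which we call a *lens*. Orient each lens along $P$ and against $Q$.

Let $C_1,\dots,C_m$ be, in order, the lenses that avoid $s,t$ and separate them. These are the *hoops formed by $P$ and $Q$*. The sign $\epsilon_r$ of $C_r$ is $+1$ if $t$ lies to its right, and $-1$ otherwise. Define
$$\operatorname{twist}(P,Q)=\max_{0\le a\le b\le m}|\epsilon_{a+1}+\dots+\epsilon_b|.$$

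**Lemma 3.3.** *The height function can be normalized so that $|\phi(f)-(\epsilon_1+\dots+\epsilon_r)|\le 3$ whenever exactly $r$ of these hoops separate $f$ from $s$. Hence its range differs from $\operatorname{twist}(P,Q)$ by at most $6$.*

*Proof.* Write $\phi$ as a sum, over the lenses, of signed indicator functions of one side. For the hoops, take the sides containing $t$. These sides are nested and contribute $\epsilon_1+\dots+\epsilon_r$. At most two lenses contain $s$ or $t$. For each remaining lens, take the side containing neither $s$ nor $t$. These sides are distinct faces of $P\cup Q$, so together they contribute at most one in absolute value. The last statement follows because every $r\in\{0,\dots,m\}$ occurs for some face. ∎

### 3.3 Two elementary tools

A *difference constraint* is an inequality $x-x'\le d$ on integer variables.

**Lemma 3.4.** *Let $\rho,\rho'$ solve a system of difference constraints, and let $\theta\colon\mathbb Z\to\mathbb Z$ have all increments $\theta(z+1)-\theta(z)$ in $\{0,1\}$. Then $\rho+\theta\circ(\rho'-\rho)$ is also a solution.*

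*Proof.* The new value of $x-x'$ lies between its values under $\rho$ and $\rho'$. ∎

The next lemma is a form of the usual argument that bundles parallel curves, as in [Sch94]. Consider $p$ half-edges arranged cyclically around $b$ vertices. Write $x^+$ and $x^-$ for the successor and predecessor of $x$. A perfect matching $x\mapsto\bar x$ of the half-edges is *planar* if every component of the resulting graph embeds in the sphere with these cyclic orders.

**Lemma 3.5.** *In time $(p+2)^{O(b+\mu)}$ one can compute a list that contains every planar matching in which $\bar x=x^-$ holds for at most $\mu$ half-edges $x$.*

*Proof.* The faces are the cycles of the permutation $x\mapsto(\bar x)^+$. By Euler's formula, the sum of $(\text{length}-2)$ over all faces is at most $2b$. At most $\mu$ faces have length one. Therefore at most $6b+4\mu$ half-edges lie on faces of length other than two.

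If $x$ lies on a face of length two, the partner of $x^-$ is $(\bar x)^+$. So it suffices to specify the partner of $x^-$ for all other $x$, and the partner of one half-edge at each vertex. Enumerate all lists of at most $7b+4\mu$ such pairs. ∎

## 4 Rings

This section proves the following statement.

**Proposition 4.1.** *In time $(2k)^{O(h)}n$ one can compute $(2k)^{O(h)}$ tuples $(Q_1,\dots,Q_k)$, each $Q_i$ an $i$-route, with the following property. If the instance is solvable, then some tuple and some solution satisfy $\operatorname{twist}(P_i,Q_i)=O(kh)$ for all $i$.*

The paths within a tuple need not be disjoint.

### 4.1 Chains of hoops

An *$i$-hoop* is an undirected cycle that separates $s_i$ from $t_i$ and consists of two $u$–$v$ paths of $D_i$. We call $u$ its *start* and $v$ its *end*. Its *type* is the unordered partition of the terminal faces given by its two sides.

A sequence of $i$-hoops is a *weak chain* if the end of each is $\le_i$ the start of the next. It is a *chain* if the hoops are also disjoint. The hoops formed by two $i$-routes are a weak chain.

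Fix a topological order of each $D_i$; the words *earlier* and *later* refer to it. A vertex later than an entire $i$-hoop reaches $t_i$ without meeting the hoop, so it lies on the side of $t_i$. Consequently, if one $i$-hoop is entirely earlier than another, its closed $s_i$-side lies in the open $s_i$-side of the other. In particular, the hoops of a chain are concentric.

**Lemma 4.2 (No return).** *Let $C^-,C,C^+$ be a chain of $i$-hoops. No path of any $D_j$ visits $C^-,C^+,C^-$ in this order, or $C^+,C^-,C^+$ in this order.*

*Proof.* Such a path has a subpath from some $x\in C^-$ to some $y\in C^+$. It also meets $C$ at a vertex $z$ before $x$ or after $y$. Since $x\le_i z\le_i y$, Lemma 3.1 gives $x\le_j z\le_j y$. This contradicts acyclicity of $D_j$. ∎

A weak chain *spans* a hoop if that hoop is entirely later than its first member and entirely earlier than its last member.

**Lemma 4.3.** *In time $O(n)$ one can compute a chain of $i$-hoops, called canonical, such that every weak chain of $\ell$ $i$-hoops spans at least $\ell/4-2$ canonical hoops.*

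*Proof.* Fix a dual path from the face of $s_i$ to the face of $t_i$. Let $\omega(P)$ count the signed crossings of a path $P$ with it. Two internally disjoint paths of $D_i$ with common ends form a hoop exactly when their $\omega$-values differ.

Set $v_0=s_i$. Let $v_{r+1}$ be the earliest vertex reached from $v_r$ by two paths with different $\omega$-values, if there is one. To find it, scan the vertices after $v_r$ in order, storing a parent and an $\omega$-value for each vertex reachable from $v_r$. At the first conflict, trace the two conflicting paths back to their last common vertex. This yields a hoop whose start is reachable from $v_r$ and whose end is $v_{r+1}$. All scans together take linear time. The hoops found form a weak chain, and we keep every second one.

Let $C,C'$ be consecutive in an arbitrary weak chain. Take the last $v_r$ that is not later than the start of $C$. A route through $v_r$ meets $C$ at or after $v_r$, so $v_r$ reaches the start of $C'$. Hence $v_{r+1}$ exists, is later than the start of $C$, and is not later than the end of $C'$.

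Apply this to disjoint consecutive pairs among members $2,\dots,\ell-2$ of the weak chain. It follows that the weak chain spans at least $\ell/2-3$ consecutive hoops found by the scan. At least $\ell/4-2$ of them were kept. ∎

The canonical chain of $D_i$ splits into at most $h$ *runs* of equal type, and different runs of this chain have different types. A run is *long* if it has at least $20$ hoops.

### 4.2 The ring decomposition

Fix a type $\{X,Y\}$ that has a long run. For a hoop $C$ of this type, let $\Delta(C)$ be its closed side containing $X$. Write $C\prec C'$ if $\Delta(C)$ lies in the interior of $\Delta(C')$. If $D_j$ has a long run of this type, number it as $C^j_1\prec\dots\prec C^j_{m_j}$.

**Lemma 4.4.** *One can choose two of these long runs, with indices $a,b$ (possibly equal), such that every long run $j$ of this type satisfies $C^a_5\prec C^j_8$ and $C^j_{m_j-7}\prec C^b_{m_b-4}$.*

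*Proof.* Choose $a$ so that $\Delta(C^a_6)$ contains the fewest faces. If $C^a_5\prec C^j_8$ fails, some vertex $x$ of $C^a_5$ is not in the interior of $\Delta(C^j_8)$. For each vertex $y$ of $C^a_6$, some $a$-route, read from its end in $X$, visits $x$ and then $y$. By the time it reaches $x$, it has visited $C^j_6$ and then $C^j_8$. Lemma 4.2 gives $y\notin\Delta(C^j_6)$. Thus $C^j_6\prec C^a_6$, contrary to the choice of $a$. Choose $b$ symmetrically. ∎

The *ring* of this type is the closed annulus between $C^a_3$ and $C^b_{m_b-2}$. Its *core* is the open annulus between $C^a_5$ and $C^b_{m_b-4}$. All rings and cores can be computed in time $k^{O(1)}n$.

The ring *splits* a pair if one of its terminals lies in a face of $X$ and the other in a face of $Y$. Read a route of a split pair from $X$ to $Y$. Its *passage* ends at its first vertex on $C^b_{m_b-2}$ and begins at the last preceding vertex on $C^a_3$.

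**Lemma 4.5.**

- (a) *The rings are pairwise disjoint, and there are at most $2h$ of them.*
- (b) *Routes of pairs not split by a ring avoid it. For a split pair, the parts of a route before and after its passage avoid the core and lie on opposite sides of it.*
- (c) *In a weak chain of $j$-hoops of one type, all hoops except the first $88$ and the last $88$ lie in the core of the ring of that type.*

*Proof.* (a) A hoop contained in the annulus between two disjoint hoops of one type has that type too. Now let $C_1,\dots,C_5$ and $C'_1,\dots,C'_5$ be chains, each of constant type, with the two types different. Suppose $C_3$ and $C'_3$ share a vertex $x$.

The hoop $C'_4$ has a vertex $y$ outside the open annulus between $C_1$ and $C_5$. If $C'_5$ met $C_3$ at a vertex $z$, a path through $x,y,z$ would violate Lemma 4.2. So $C'_5$ avoids $C_3$, and symmetrically so does $C'_1$. Then $C_3$ lies between $C'_1$ and $C'_5$ and has their type, a contradiction.

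Hence boundaries of different rings are disjoint. A boundary of one ring cannot lie inside another ring, because the types differ. So the rings are disjoint. Their sides avoiding a fixed terminal face define a laminar family of distinct nonempty sets of terminal faces. Such a family has at most $2h$ members.

(b) A route with both ends in $X$ that meets the ring would visit $C^a_1,C^a_3,C^a_1$. A route that reaches $C^a_5$ before its passage would visit $C^a_3,C^a_5,C^a_3$. Both contradict Lemma 4.2. The side of $Y$ is handled in the same way.

(c) The first $88$ hoops span at least $20$ canonical hoops. These have the same type, because the sides are nested. The same holds for the last $88$ hoops. So $D_j$ has a long run of this type, and all remaining hoops lie between $C^j_8$ and $C^j_{m_j-7}$. Apply Lemma 4.4. ∎

The passages of a solution occur in some cyclic order around each ring. We can guess all these orders together.

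**Lemma 4.6.** *In time $(2k)^{O(h)}$ one can list assignments of cyclic orders to the rings so that the assignment induced by every solution is listed.*

*Proof.* Fix a solution and a ring. Take a thin neighborhood of the union of $\Delta(C^a_3)$ and the parts of the split paths before their passages. By Lemma 4.5(b), its boundary component facing $Y$ is a simple closed curve in the ring. This curve crosses each passage once and meets the solution nowhere else.

Discard the paths split by no ring, and pull the remaining terminals into their hubs. Cut the sphere along all these curves and shrink each resulting boundary circle to a vertex. The pieces of the paths form a planar graph with at most $5h$ vertices and $O(kh)$ edges. It has no loops, since every remaining path crosses some curve and crosses each curve at most once.

The cyclic order at each hub is known, as is the number of crossings on each curve. Number the crossings along each curve. The matching of half-edges then tells us which path uses each crossing, by tracing from the terminals. Enumerate these matchings by Lemma 3.5 with $\mu=0$. ∎

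### 4.3 Routing across a ring

Fix a ring and a cyclic order of its split pairs. Rename these pairs $1,\dots,q$ in that order, from left to right when facing $Y$.

Contract the two closed discs complementary to the interior of the ring into vertices $s$ (the side of $X$) and $t$. Call the resulting plane graph $H$; in it, $s$ and $t$ are not adjacent. Take the arcs of $D_j$ in $H$, reversed if $s_j$ lies on the side of $Y$. Delete those entering $s$ or leaving $t$, and then those on no $s$–$t$ path. The result is an acyclic digraph $H_j$ containing every passage of a $j$-route. If some $H_j$ is empty, the instance has no solution.

Fix an $s$–$t$ path $M$ in $H_1$. For $1\le j\le q$, introduce integer variables $\rho_j(f)$ for the faces of $H$ and $y_j(v)$ for the vertices $v\ne s,t$. For a corner $c$ of a face $f$ at such a vertex $v$, let $\rho_j(c)$ stand for $\rho_j(f)+1$ if $v\in M$ and $c$ is on the right of $M$, and for $\rho_j(f)$ otherwise. Put $\rho_{q+1}=\rho_1-1$.

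The system $\mathcal S$ has the following difference constraints for all $j$, where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise:
$$
\begin{aligned}
&M(e)+\rho_j(\operatorname{right}(e))-\rho_j(\operatorname{left}(e))\le[e\in H_j]&&\text{for each dart }e,&&(1)\\
&\rho_{j+1}(c)\le y_j(v)\le\rho_j(c)&&\text{for each corner $c$ at }v\ne s,t,&&(2)\\
&\rho_1(f)-1\le\rho_j(f)\le\rho_1(f)&&\text{for each face }f.&&(3)
\end{aligned}
$$

**Lemma 4.7.** *For every solution of $\mathcal S$, the left-hand sides of (1) equal $R_j(e)$ for internally disjoint $s$–$t$ paths $R_j\subseteq H_j$. Every such family of paths in the prescribed cyclic order arises from a solution of $\mathcal S$.*

*Proof.* The left-hand side of (1) is an integer $s$–$t$ flow of value one. By (1), it uses only arcs of the acyclic digraph $H_j$, so it is a path $R_j$. Across a dart $e$ leaving $v$, the corner value of $\rho_j$ changes by $R_j(e)$. Thus $\rho_j$ is nonconstant on the corners at $v$ exactly when $v\in R_j$. By (2), these corner values lie in $[y_j(v),y_{j-1}(v)]$, where $y_0=y_q+1$. The lengths of these intervals sum to one, so at most one path uses $v$.

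Conversely, paths in the prescribed order cut the sphere into sectors, with sector $j$ to the right of $R_j$. Let $\rho_1$ be a height function of $R_1-M$. Put $\rho_j=\rho_1-1$ on sectors $1,\dots,j-1$ and $\rho_j=\rho_1$ elsewhere. Then $\rho_j$ is a height function of $R_j-M$, so (1) and (3) hold.

Let $y_j(v)$ be the minimum of $\rho_j$ over the corners at $v$. We have $\rho_{j+1}\le\rho_j$ pointwise. For $q\ge2$, one of these two functions is constant on the corners at $v$, which gives (2). For $q=1$, (2) holds because corner values at $v$ differ by at most one. ∎

**Lemma 4.8.** *In time $O(qn)$ one can solve $\mathcal S$ or determine that it has no solution.*

*Proof.* The system has $O(qn)$ constraints. Let $v_1=s,\dots,v_N=t$ be a topological order of $H_1$, and call the faces of $H_1$ *cells*. For $1\le z<N$, a cell is *active* at stage $z$ if it is incident with one of $v_1,\dots,v_z$. The subsystem $\mathcal S_z$ has the variables of $v_2,\dots,v_z$ and of all faces and vertices of $H$ inside active cells. It includes all constraints among these variables.

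The *frontier* at stage $z$ consists of the face variables of the cells incident with an arc of $H_1$ leaving $\{v_1,\dots,v_z\}$. Cell boundaries are connected. Hence every variable of $\mathcal S_z$ that occurs in a constraint outside $\mathcal S_z$ belongs to the frontier.

*Claim 1. In every solution of $\mathcal S_z$, any two frontier variables differ by at most $2$.*

By (1), $\rho_1$ is constant on each active cell. Both sides of the cut are connected in $H_1$, so its arcs form a cycle in the dual of $H_1$. Traverse this cycle, crossing each arc $e$ from left to right. By (1) for the reverse of $e$, the value of $\rho_1$ drops by at most $M(e)$. Exactly one arc of the cut lies on $M$. So $\rho_1$ varies by at most one along the cycle, and (3) proves the claim.

The vertex $v_{z+1}$ is incident with a frontier cell of stage $z$ and with every newly active cell. Together with (2), (3), and Claim 1, this gives an absolute constant $c_0$ with two properties:

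- in a solution of $\mathcal S_{z+1}$, each new variable is within $c_0$ of every frontier variable of stage $z$;
- in a solution of $\mathcal S_1$, all variables are within $c_0$ of each other.

Suppose $\mathcal S$ is solvable, and fix a variable $x_0$ of $\mathcal S_1$. The solutions of $\mathcal S_z$ with $x_0\ge0$ are bounded below and closed under minimum. Let $\sigma_z$ be the least one. These solutions increase with $z$, and $\sigma=\sigma_{N-1}$ solves $\mathcal S$.

*Claim 2. On the variables of $\mathcal S_z$ we have $\sigma\le\sigma_z+4$.*

By Claim 1, the values of $\sigma-\sigma_z$ on the frontier lie in some interval $[d,d+4]$. Let $\theta(x)=\min(4,\max(0,x-d))$. Assign $\sigma_z+\theta\circ(\sigma-\sigma_z)$ to the variables of $\mathcal S_z$, and $\sigma-d$ to the others. The two formulas agree on the frontier. By Lemma 3.4, this assignment solves $\mathcal S$, and it has $x_0\ge0$. Minimality of $\sigma$ proves the claim.

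The algorithm computes $\sigma_1,\sigma_2,\dots$ in turn. It starts with $x_0=0$ and the other variables of $\mathcal S_1$ at $-c_0$. At each later stage, it initializes the new variables at $c_0$ below the current value of a variable of the previous frontier. While a present constraint $x-x'\le d$ is violated, it raises $x'$ by one. Values never exceed the least solution, so stage $z$ ends with $\sigma_z$.

By Claim 2, each variable is raised at most $2c_0+4$ times over all stages. If a variable is raised more often, we report that $\mathcal S$ has no solution. A constraint needs inspection only when it is introduced or one of its variables changes. The total time is therefore $O(qn)$. ∎

### 4.4 Rerouting inside a ring

**Lemma 4.9.** *Let a solution cross a ring in the prescribed cyclic order, and let $R_1,\dots,R_q$ come from any solution of $\mathcal S$. The solution can be changed inside the core so that, for every $j$, its $j$-th passage has twist $O(k)$ with $R_j$ in $H$.*

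*Proof.* Let $\rho$ be the solution of $\mathcal S$ giving the $R_j$, and let $\rho'$ be one giving the passages $P'_j$. Then $\delta_j=\rho'_j-\rho_j$ is a height function of $P'_j-R_j$. It changes by at most one across an edge. Let $\Lambda$ be the set of integers $z$ such that, for some $j$, some edge not contained in the core has $\delta_j$-values $z$ and $z+1$ on its sides.

Such an edge lies on a lens of $P'_j$ and $R_j$. The hoops formed by these paths are a weak chain of $j$-hoops of the ring's type, possibly in reverse order. A lens between two hoops in the core also lies in the core. So, by Lemma 4.5(c), our lens has $O(1)$ hoops before it or $O(1)$ hoops after it. By Lemma 3.3, each $j$ contributes $O(1)$ values to $\Lambda$. Hence $|\Lambda|=O(k)$.

Choose $\theta$ with $\theta(z+1)-\theta(z)=[z\in\Lambda]$. By Lemmas 3.4 and 4.7, the assignment $\rho+\theta\circ(\rho'-\rho)$ gives internally disjoint paths $P''_j\subseteq H_j$. By the definition of $\Lambda$, the paths $P''_j$ and $P'_j$ agree on all edges not contained in the core. Only passages meet the core, so substituting $P''_j$ for $P'_j$ yields a solution. Finally, $\theta\circ\delta_j$ is a height function of $P''_j-R_j$ with range at most $|\Lambda|$. Apply Lemma 3.3. ∎

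*Proof of Proposition 4.1.* For each assignment from Lemma 4.6, solve the systems of all rings. Discard the assignment if one of them has no solution.

For each long run of $D_j$, take the path $R_j$ in the corresponding ring. Select a minimal subpath of it joining $C^j_8$ and $C^j_{m_j-7}$. This subpath lies in the core. The selected subpaths start and end on hoops of one chain, so they can be joined in linear time into a $j$-route $Q_j$.

Given a solution, consider its assignment of cyclic orders and apply Lemma 4.9 in each ring. The changes do not interfere, because the rings are disjoint. Now consider the hoops formed by the resulting $P_j$ and $Q_j$.

The hoops whose $Q_j$-part lies in one selected subpath have their start and end in the core. They are therefore consecutive hoops of the passage and $R_j$, and every consecutive sum of their signs is $O(k)$.

At most $2h$ further hoops straddle an end of a selected subpath. The rest form at most $h+1$ weak chains lying outside the selected subpaths. Together these weak chains span at most $20$ canonical hoops from each run. By Lemma 4.3 they contain $O(h)$ hoops. Thus $\operatorname{twist}(P_j,Q_j)=O(kh)$. ∎

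## 5 Estimating the number of crossings

### 5.1 A spanning tree of shortest paths

Fix a tuple $(Q_1,\dots,Q_k)$. Extend $Q_i$ to a spanning out-tree $B_i$ of $D_i$ rooted at $s_i$. Every directed path of $B_i$ lies on an $i$-route that forms at most one lens with $Q_i$. Indeed, follow $B_i$ from the root to the end of that path, continue in $D_i$ until $Q_i$ is reached, and then follow $Q_i$.

Order the pairs so that each $D_i$ with $i>1$ meets an earlier one, and start with the tree $B_1$. For each $i>1$, reroot the undirected tree $B_i$ at a vertex already covered, and add the parent edge of every uncovered vertex. In the resulting spanning tree of $G$, each path to the root consists of at most $2k$ directed paths of the trees $B_i$.

Pull the terminals into their hubs. At each hub add a new edge, its *stem*, parallel and next to one terminal arc. Call this plane graph $G^+$. Replacing the terminal arcs of our tree by the stems gives a spanning tree $B$ of $G^+$ in which every hub is a leaf. The construction takes time $O(kn)$.

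For a face $f$ of $G^+$, attach a new leaf $o$, drawn inside $f$, to a non-hub vertex of $f$. Let $T_f$ be the subtree of the extended tree that spans $o$ and the hubs. The trees $T_f$ are used only in the analysis.

### 5.2 Reduced drawings

Fix $T=T_f$ and a set of *nodes* of $T$ that includes its leaves and branch vertices. The nodes divide $T$ into *segments*. A *drawing* of a solution is a family of curves obtained from it by an isotopy fixing neighborhoods of the leaves of $T$. Apart from their ends at hubs, the curves must meet $T$ in finitely many transversal crossings, none at a node.

A *bigon* is a disc bounded by a subarc of a segment and a subarc of a curve that join the same two crossings. It is *empty* if its interior avoids $T$ and all curves. Pushing the curve across an empty bigon removes its two crossings. These are consecutive on the curve and have opposite signs. A drawing without empty bigons is *reduced*.

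**Lemma 5.1.** *In a reduced drawing, every bigon has a node in its interior.*

*Proof.* Suppose a bigon has none. Then $T$ meets its interior only in subarcs of segments with both ends on the bounding curve. Each of these cuts off a smaller bigon, so we may assume there are none. As no hub lies inside, the curves meet the interior only in arcs with both ends on the bounding segment. An innermost such arc, or the bigon itself, gives an empty bigon. ∎

**Proposition 5.2.** *Suppose a solution satisfies $\operatorname{twist}(P_i,Q_i)=O(kh)$ for all $i$. Then for every $f$ it has a drawing with $(2k)^{O(1)}$ crossings with $T_f$ that is reduced when the nodes are just the leaves and branch vertices.*

*Proof.* First choose a larger set $Z$ of $O(kh)$ nodes so that each segment is a stem, the edge at $o$, or a directed path of some $B_i$.

Displace the solution slightly, so that it runs alongside the tree edges it uses. At a vertex of $T$, let the path go around the vertex, crossing each incident tree edge at most once. At a vertex of degree two in $T$, choose the way around that makes at most one crossing. Then the crossings of $P_j$ with a segment $S$ occur near distinct common vertices, and they are ordered like these vertices on both $P_j$ and $S$. The stems and the edge at $o$ are each crossed at most once.

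Fix $j$ and a segment $S\subseteq B_i$. List the signs of their crossings in the order of $P_j$.

*Claim 1. Every consecutive sum in this list is $O(kh)$.*

Extend $S$ to an $i$-route $Q$ forming at most one lens with $Q_i$. By Lemma 3.3, the height function $\phi$ of $P_i-Q$ has range $O(kh)$.

Ignore the at most two crossings near the ends of $S$. Apply Lemma 3.2(b) to the subpath formed by the internal vertices of $S$. The remaining crossings fall into at most three stretches of the displaced $P_j$, each meeting $Q$ only at crossings with $S$. Along any part of a stretch, the signed number of crossings with $Q$ equals, up to sign, the change of $\phi$ corrected by the signed number of crossings with the original $P_i$. The correction is zero for $j\ne i$. For $j=i$ it is at most one in absolute value, since the stretch stays in a thin strip around $P_i$. This proves the claim.

Now remove empty bigons until none remains. This deletes adjacent opposite signs, so Claim 1 stays true. The surviving crossings keep their orders.

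*Claim 2. The list now has at most $3|Z|$ sign changes.*

A sign change gives a subarc of $P_j$ that leaves $S$ and returns on the same side. With a part of $S$, it bounds a bigon whose interior avoids $S$. Any two of these bigons are nested or have disjoint interiors. By Lemma 5.1, each contains a node.

Consider a crossing $z$ of $P_j$ with $S$. By Lemma 3.2(a), $P_j$ cannot jump forward over $z$ along $S$ between consecutive crossings. It visits $z$ only once, so it jumps backward over $z$ at most twice. Taking for $z$ a corner of one of our bigons shows that this bigon lies inside at most two others. Hence each node lies in at most three of them, which proves the claim.

By the two claims, $P_j$ crosses $S$ at most $O(k^2h^2)$ times. Summing over all paths and segments gives $(2k)^{O(1)}$ crossings. Finally, forget the nodes of degree two and remove any further empty bigons. ∎

## 6 Retrieving a solution via 2-SAT

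### 6.1 Enumerating the words

Let $\Gamma$ be the free group on $g_1,\dots,g_k$. Its *Cayley tree* has an edge labelled $g_i$ from $x$ to $xg_i$ for every $x\in\Gamma$.

Given a solution, read a word along any curve that avoids the hubs. Record $g_i$ when crossing $P_i$ from left to right, and $g_i^{-1}$ when crossing it the other way. A homotopy that fixes the ends of the curve and avoids the hubs only inserts or deletes adjacent inverse letters. So it preserves the value of the word in $\Gamma$. The same holds for an isotopy of the solution that fixes the hubs and the ends of the curve.

Choose a base point in a face, close to one hub. The complement of $B$ is simply connected and contains no hub. Hence all curves in it from the base point to a face $f$ of $G^+$ have the same value, which we denote by $\psi(f)$. A *pinning* assigns an element of $\Gamma$ to each face incident with a hub.

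**Proposition 6.1.** *In time $(2k)^{O(h)}$ one can compute a subtree $W$ of the Cayley tree, whose words have length at most $K=(2k)^{O(1)}$, and a list of pinnings with values in $W$. For every solution as in Proposition 5.2, all values of $\psi$ lie in $W$, and $\psi$ extends a listed pinning.*

*Proof.* Fix a face $f$ and the drawing from Proposition 5.2. Walk closely around $T_f$, starting at the base point, and let $u$ be the word read, without cancellation. The complement of $T_f$ is simply connected and contains no hub. Therefore $\psi(f)$ is the value of the prefix of $u$ read on reaching $o$. Likewise, the prefixes read while passing the hubs give the pinning. We show how to enumerate $u$, together with these positions, independently of $f$.

The points where the walk meets the curves form $O(h)$ *blocks*: one for each side of a segment and one for each hub. Guess the plane tree, with labelled leaves and with vertices of degree two suppressed. Also guess the number of crossings on each segment. There are $(2k)^{O(h)}$ choices. They determine the blocks and the way the points are joined across $T_f$. It remains to guess the planar matching formed by the pieces of curves outside the walk.

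Call $P_i$ a *loop* if both its ends are at the same hub. Its ends delimit an interval of that hub's block. Let $\Delta_i$ be the disc it bounds on the side of this interval, which is the side not containing the beginning of the stem. A loop is *plain* if it does not cross $T_f$. The disc of a plain loop has no part of $T_f$ in its interior. The disc of any other loop has a node in its interior, since otherwise a subarc of a segment would cut off a bigon contradicting Lemma 5.1.

The discs at one hub are nested or internally disjoint, according to their intervals. So the non-plain loops are determined by those among them with minimal intervals. We claim that there are $O(h)$ of these minimal loops.

At most one per hub has $o$ in its disc. The discs of the others form a laminar family. Each disc in this family contains a node that is interior to no smaller disc of the family. This is clear if it contains no smaller disc. Otherwise, take the hub of a maximal smaller disc, which differs from its own hub by minimality. There are $O(h)$ nodes, so the claim follows.

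Thus we can guess the set of plain loops in $(2k)^{O(h)}$ ways. Set their points aside. No remaining piece joins two points of one block. For a hub this holds by the definition of a plain loop, and for a side of a segment it follows from Lemma 5.1. After contracting $T_f$, Lemma 3.5 applies with $b=1$ and $\mu=O(h)$. It gives $(2k)^{O(h)}$ candidates for the matching.

For each candidate, trace the curves from the terminals to recover $u$ and the pinning. Discard inconsistent candidates. Let $W$ consist of the values of all prefixes of the words obtained. It is a union of walks from the identity, hence a subtree. ∎

### 6.2 Reducing to 2-SAT

We use two standard facts. First, a Boolean relation closed under coordinatewise majority is defined by the clauses of size at most two that it satisfies [Sch78]. Second, 2-SAT can be solved in linear time, with a satisfying assignment returned [APT79].

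The *median* of three vertices of a tree is the vertex common to the three paths between them.

**Lemma 6.2.** *Consider $m$ unary or binary constraints on variables ranging over the vertices of an $N$-vertex tree. If every constraint is given explicitly and is closed under coordinatewise medians, then the system can be solved in time $N^{O(1)}m$.*

*Proof.* Encode a vertex by one bit per tree edge, recording on which side of the edge it lies. Medians become coordinatewise majorities. Replace each encoded constraint by all clauses of size at most two that it satisfies, and solve the resulting 2-SAT instance. ∎

The group labellings in the next proof are those of Schrijver [Sch94].

**Proposition 6.3.** *Given $B$, $W$, and a pinning, in time $(2k)^{O(h)}n$ one can either return a solution or correctly report that no solution has a function $\psi$ that extends the pinning and takes its values in $W$.*

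*Proof.* Suppose such a solution exists. Label a dart $e$ by $\lambda(e)=g_i^{\pm1}$ if $P_i(e)=\pm1$, and by $1$ if it is unused. Define $\xi$ by
$$\lambda(e)=\psi(\operatorname{left}(e))^{-1}\,\xi(e)\,\psi(\operatorname{right}(e)).\tag{4}$$
Then $\xi=1$ outside $B$, and the pinning determines $\xi$ on the stems. At a non-hub vertex, the clockwise product of $\lambda$ over the outgoing darts is $1$. By (4), the same holds for $\xi$.

These facts let us compute $\xi$ without knowing the solution. Root $B$ at a hub and process it from the leaves. At each non-hub vertex, choose the value on the parent edge that makes the product equal to $1$. Reverse darts get inverse values. For a correct pinning, every product of consecutive values of $\xi$ around a non-hub vertex has length at most $2K+1$. We report failure whenever a longer product occurs. This takes time $K^{O(1)}n$.

Now regard the values $\psi(f)$ as unknowns, and let (4) define $\lambda$. Edges at hubs have both faces pinned. Check directly that stems get label $1$ and that the terminal arcs of pair $i$ get label $g_i$.

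Subdivide every edge of the Cayley tree at its midpoint. Let $W'$ be the subtree consisting of $W$ and the midpoints of all edges incident with $W$. Introduce an unknown $p_v\in W'$ for each non-hub vertex $v$, and impose the following constraints.

1. Each $\psi(f)$ lies in $W$, and pinned faces have their prescribed values.
2. Each arc $e$ not incident with a hub has $\lambda(e)\in\{1\}\cup\{g_i:e\in D_i\}$.
3. Let $e_1,\dots,e_d$ be the darts leaving a non-hub vertex $v$, in clockwise order. For each $r$, the element $x_r=\xi(e_1)\cdots\xi(e_r)\,\psi(\operatorname{right}(e_r))$ is at distance at most $1/2$ from $p_v$.

With $x_0=x_d$, we have $x_{r-1}^{-1}x_r=\lambda(e_r)$. For a solution, all $x_r$ lie on one edge of the Cayley tree, and $x_d\in W$. So a solution of the required kind satisfies the constraints.

Conversely, suppose the constraints hold. The product of $\lambda$ around each non-hub vertex is $1$. Hence the arcs labelled $g_i$ form a unit $s_i$–$t_i$ flow in the acyclic digraph $D_i$, that is, an $i$-route. By constraint 3, only one generator occurs at each non-hub vertex. So the routes are disjoint.

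There are $O(n)$ constraints, each unary or binary. It remains to check closure under medians, which is clear for constraint 1. Let $a$ and $b$ be the medians of $a_1,a_2,a_3$ and $b_1,b_2,b_3$ in a tree, with $a\ne b$. For at least two indices $r$, the path from $a_r$ to $b$ passes through $a$. For at least two, the path from $b_r$ to $a$ passes through $b$. So for some $r$, the path from $a$ to $b$ is a subpath of the path from $a_r$ to $b_r$, in the same direction.

Constraints 2 and 3 restrict the path between two points by a condition inherited by subpaths, including trivial ones. Left multiplication by a fixed word is an automorphism of the labelled tree, so it commutes with medians. Hence both constraints are closed under medians, and Lemma 6.2 applies to $W'$. ∎

### 6.3 Wrap-up: proof of Theorem 1.1

Make the instance nice and compute the tuples of Proposition 4.1. For each tuple, construct $B$ and apply Proposition 6.1. Run Proposition 6.3 for each listed pinning.

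Every family of paths returned is a solution. If the instance is solvable, some tuple has twist $O(kh)$ with some solution. For this tuple, Proposition 6.1 lists a pinning on which Proposition 6.3 succeeds. There are $(2k)^{O(h)}$ calls, each taking time $(2k)^{O(h)}n$. ∎

## 7 Reductions from 3-SAT

Both reductions use graphs arranged in horizontal *levels*, with vertices numbered from the left. Consecutive levels differ in size by one. Vertex $p$ of the smaller level is adjacent to vertices $p$ and $p+1$ of the larger one. Such a graph is planar.

A path is *monotone* if it visits each level at most once. If some pair has no monotone path, we output a fixed no-instance. Otherwise the shortest paths of all pairs are exactly the monotone ones. So it suffices to analyze monotone solutions. Their paths keep their left-to-right order.

A level is *tight* if its size equals the number of paths that must meet it. Every gadget begins and ends with a tight level, and gadgets are stacked by identifying these levels. A level can be matched into a larger neighboring level so as to miss any prescribed vertex. Hence, through growing levels, a tight level can be linked to any set of the same size in a single level.

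A *diamond* starts or ends $t\in\{1,2\}$ paths while $L$ others pass through. Its levels grow to size $2L+t$ and then shrink. Its terminals are vertices $L+1,\dots,L+t$ of the widest level. The $t$ paths are adjacent in the order, and any number of the other paths may pass on their left.

### 7.1 Undirected graphs

*Proof of Theorem 1.3(a).* Start with one path and add further paths by diamonds, so that they can appear in any order. At the top, end all but the first by diamonds.

Between these two parts we can enforce any condition
$$1\le\operatorname{pos}(A')-\operatorname{pos}(A)\le d$$
on the positions of two of the $L$ paths. Let the levels grow to size $2L+d+1$ and shrink again. Force $A$ and $A'$ through vertices $L+1$ and $L+d+1$ of the widest level. To force a path through a vertex, split the vertex into a sink keeping the lower edges and a source keeping the upper edges. This divides the path into two terminal pairs, so each condition costs two additional pairs.

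Use a block of two paths for each variable, one per literal. To the right of these, use a block for each clause, with one path per literal occurrence. Put a separator path between consecutive blocks. Conditions with $d=L$ keep each block between its separators and leave its internal order free.

A literal is true if its path is second in its block. For each clause path $A'$ with literal path $A$, impose the condition in which $d$ is the last position of the clause block minus the second position of the variable block. It fails exactly when $A'$ is last in its block and the literal is false. Thus a valid order exists exactly when the formula is satisfiable. We used $O(m)$ pairs. ∎

### 7.2 Digraphs

*Proof of Theorem 1.3(b).* The reductions of [GJS76] turn the formula into an instance of 3-Coloring with maximum degree four and $N=O(m)$ vertices. We first pack logarithmically many colors into each variable, as is usual for such bounds [LMS18].

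**A table of variables.** Let $b\ge2$ be least such that $r=3^b$ satisfies $(b-1)r>8\lceil N/r\rceil$. Then $r^2=O(N/\log N)$. Distribute the vertices evenly among $r$ rows, and assign the edges one by one to $r$ columns. An incidence $(v,e)$ belongs to the cell in the row of $v$ and the column of $e$.

Fewer than $r/2$ cells of a row can hold $b-1$ or more incidences. So each edge can be assigned a column that avoids such cells in the rows of both its ends. In the end, every cell holds at most $b$ incidences.

A value $x_{a,c}\in\{1,\dots,r\}$ encodes colors for the incidences in cell $(a,c)$. Incidences of one vertex must agree, and the two incidences of an edge must differ. These requirements forbid single values, or pairs of values of two cells in a common row or column.

**Filters.** Replace every edge of the layered graph by two opposite arcs. A path now runs up or down, according to the levels of its terminals.

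A *filter* has levels of sizes $L,L+1,L$. Given positions $p\le p'$, delete the downward arc from middle vertex $p$ to lower vertex $p$, and the downward arc from middle vertex $p'+1$ to lower vertex $p'$. A down-path at position $p$ must then use middle vertex $p+1$. This forces the path at position $p'$ through middle vertex $p'+1$, so that path must run up. If either path runs up, all paths can pass, by all keeping left or all keeping right. So the filter forbids exactly that both positions carry down-paths.

**The lower half.** The bottom level holds the sources of $2r-1$ consecutive blocks of $r$ up-paths. Number the blocks $2,\dots,2r$. Process the rows $a=1,\dots,r$.

Within row $a$, for $c=1,\dots,r$, add a diamond that introduces an up-path $U_{a,c}$ and, immediately to its right, a down-path called its *marker*. Regard block $a+c$ as enlarged by two positions, and call its positions $2,\dots,r+1$ its *window*. After this diamond, add filters that allow down-paths only in the windows of blocks $a+1,\dots,a+c$, with at most one in each window.

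Each of these $c$ windows must then contain a marker. An older marker moves by at most two positions, so it cannot reach the newest window. Hence the new marker lies there. Consequently $U_{a,c}$ is inserted into block $a+c$ at some position $x_{a,c}\in\{1,\dots,r\}$, and every such choice is possible.

After the last insertion of the row, the marker positions display all its values. Enforce the row's constraints by filters, and then end the markers by diamonds.

**The upper half.** Use the same construction from the top downward, processing the columns $c=r,\dots,1$ and, within each column, the rows $a=1,\dots,r$. The top level holds the sinks of the initial up-paths in their original order. The diamonds hold the sinks of the paths $U_{a,c}$, and the markers are again down-paths. This half selects values $x'_{a,c}$ satisfying the column constraints. Identify the last levels of the two halves.

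In both halves, each block receives its paths $U_{a,c}$ in order of increasing $a$. The final order of a block determines its insertion positions, as one sees by undoing the insertions. So the halves join into a solution exactly when $x=x'$. A solution therefore exists exactly when the graph is 3-colorable. The construction has polynomial size and uses $(2r-1)r+3r^2=O(m/\log m)$ pairs. ∎

## 8 Conclusion

Disjoint Shortest Paths on planar digraphs can be solved in time $(2k)^{O(h)}n$, and hence in time $2^{O(k\log k)}n$. The dependence on $n$ is optimal. We have not settled whether the dependence on $k$ can be lowered to $2^{O(k)}$. For digraphs, this would give a $2^{O(m/\log m)}$-time algorithm for 3-SAT. For undirected graphs, Theorem 1.3 presents no such obstacle.
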